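\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\NP{\ensuremath{\mathbf{NP}}}
\def\RP{\ensuremath{\mathbf{RP}}}
\def\Ptime{\ensuremath{\mathbf{P}}}
\def\BPP{\ensuremath{\mathbf{BPP}}}
\def\Zset{\mathbb{Z}}
\def\nBIS{\textsc{\#BIS}}
\def\nVert{\textsc{\#Vertices of a 0/1 Polytope}}
\def\npnSAT{\textsc{\#1p1nSAT}}
\def\Zptm{Z_\textup{P2M}}

\title{Counting vertices of integral polytopes:\\ two direct reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Jerrum proved that the number of vertices of the perfect 2-matching
polytope is \NP-hard to approximate. We give a short proof by a single
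reduction from directed Hamiltonian cycle, in which all nodes but one are
replaced by complete bipartite graphs. We also give a direct proof of their
theorem that vertex counting for 0/1 polytopes defined by transposes of network
matrices is equivalent to \nBIS.
\end{abstract}

\subsubsection*{Keywords}
Approximate counting, half-integral polytopes, perfect 2-matchings, network
matrices.

\subsubsection*{MSC}
68Q17, 52B05, 68W25.

\section{Introduction}

This note is about estimating the number of vertices of a polytope from a list
of inequalities that define it. Two families of polytopes are considered, each
giving a counting problem. (To avoid ambiguity, polytopes have \emph{vertices}
and graphs have \emph{nodes}.)

\begin{description}[itemsep=0pt]
\item[Problem:] \textsc{\#Vertices of a Perfect 2-Matching Polytope}.
\item[Instance:] A simple graph $G$.
\item[Output:] The number $\Zptm(G)$ of vertices of the polytope
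\eqref{eq:p2m} below.
\end{description}

\begin{description}[itemsep=0pt]
\item[Problem:] \nVert.
\item[Instance:] An integer matrix $A$ and an integer vector $b$.
\item[Promise:] $P=\{x:Ax\le b\}$ is a polytope whose vertices are 0/1 vectors.
\item[Output:] The number of vertices of $P$.
\end{description}

We use the terminology of Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ}. An
\emph{FPRAS} takes an instance and a tolerance $0<\varepsilon<1$, runs in time
polynomial in the instance size and $1/\varepsilon$, and with probability at
least $\frac34$ returns the required number to within a factor
$1\pm\varepsilon$. An \emph{FPTAS} does so deterministically. An
\emph{approximation-preserving} (AP-) \emph{reduction} is such a scheme for one
problem that may call an approximation oracle for another, with
inverse-polynomial tolerance. The problem of counting all independent sets of a
bipartite graph is denoted \nBIS.

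For general polytopes, approximate vertex counting was shown to be \NP-hard by
Khachiyan~\cite{Khachiyan}. Guo and Jerrum~\cite{GJ} asked what happens when
the coordinates are small integers, and proved two theorems. The first is that
$\Zptm$ is \NP-hard to approximate, although all coordinates lie in
$\{0,1,2\}$. The second is that \nVert{} is AP-equivalent to \nBIS{} for
transposes of network matrices. They have since obtained \NP-hardness for
unrestricted 0/1 polytopes~\cite{GJ26}, starting from a known hard
homomorphism problem. That argument uses a different family of polytopes, and
does not yield either of the two theorems. For network matrices themselves,
Chen and Liu~\cite{ChenLiu} have recently given an FPRAS.

Our main purpose is to simplify the proof of the first theorem, which appears
here as Theorem~\ref{thm:p2m}. The proof in~\cite{GJ} starts from Hamiltonian
paths in bipartite graphs and passes through an intermediate problem about
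covers by odd cycles. It then substitutes a long chain of hexagons for each
edge, classifies and counts three kinds of configuration on a chain, and
matches up the covers of the old and new graphs. We go in one step from
directed Hamiltonian cycle, and need no purpose-built gadget. The point is that
$K_{k,k}$ has $k!$ perfect matchings but $(k!)^2$ Hamiltonian paths. A complete
bipartite graph therefore gives a large reward to a cycle that passes through
it, and it cannot hold an odd cycle of its own.

In Section~\ref{sec:network} we reprove the second theorem
(Theorem~\ref{thm:bis}). The proof in~\cite{GJ} reduces to a satisfiability
problem, \npnSAT, and then quotes the equivalence of that problem with \nBIS{}
from~\cite{DGGJ}. We keep the first step of that proof, a change of variables,
and then write down the bipartite graph itself, so the equivalence is not
needed. Each section closes with an account of the ideas it borrows.

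\section{The perfect 2-matching polytope}\label{sec:p2m}

The \emph{perfect 2-matching polytope} of a graph $G$ consists of the vectors
$x\in\mathbb{R}^{E(G)}$ with
\begin{equation}\label{eq:p2m}
0\le x_e\le 2\quad(e\in E(G)),\qquad\qquad
\sum_{e\ni u}x_e=2\quad(u\in V(G)).
\end{equation}
By a \emph{cover} of $G$ we mean a spanning subgraph in which every component
is a single edge or an odd cycle. The following fact is due to
Balinski~\cite{Balinski}; we include the usual proof for completeness.

\begin{proposition}\label{prop:covers}
$\Zptm(G)$ is the number of covers of $G$.
\end{proposition}

\begin{proof}
The bounds $x_e\le2$ are redundant. So a feasible $x$ is a vertex exactly when
the columns of the node--edge incidence matrix in its support are linearly
independent, and a vertex is determined by its support. Consider a component of
the support of a vertex. If it has a leaf, the edge at that leaf has value~$2$
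and is the whole component. Otherwise it has minimum degree at least~$2$ and,
by independence, no more edges than nodes, so it is a cycle. The cycle is odd,
because the columns of a cycle are independent only when it is odd.
Conversely, the columns of a cover are independent, and it supports the
feasible point with value $2$ on single edges and $1$ on cycles.
\end{proof}

\begin{theorem}[Guo and Jerrum~\cite{GJ}]\label{thm:p2m}
For every constant $\rho\ge1$ it is \NP-hard to find, given a simple graph $G$,
a number between $\Zptm(G)/\rho$ and $\rho\,\Zptm(G)$. In particular, an FPTAS
for $\Zptm$ would imply $\Ptime=\NP$, and an FPRAS would imply $\RP=\NP$.
\end{theorem}

A constant relative error $\varepsilon<1$ is covered by taking
$\rho=1/(1-\varepsilon)$.

\begin{proof}
Let $D$ be a directed graph without loops or parallel arcs, having $n+1\ge2$
nodes, $m$ arcs and $h$ directed Hamiltonian cycles. Deciding whether $h>0$ is
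\NP-complete~\cite{Karp}. Fix a node $r$ of $D$ and an integer $k\ge6$, and
form a graph $G$ as follows.
\begin{itemize}[itemsep=0pt]
\item Replace each node $v\ne r$ by a \emph{block} $B_v\cong K_{k+1,k+1}$, and
mark two \emph{ports} $v^-$ and $v^+$ on opposite sides of it. Keep $r$ as a
single node, and write $r^-=r^+=r$.
\item For each arc $uv$ of $D$ add the edge $u^+v^-$, called a \emph{link}.
\end{itemize}
The graph $G-r$ is bipartite, with the sides containing the ports $v^-$ forming
one class. Hence a cover of $G$ has at most one cycle, and that cycle
contains~$r$. Say that a cover \emph{crosses} $B_v$ if it has a cycle using an
edge of $B_v$.

If $B_v$ is crossed then, since only the ports have neighbours outside $B_v$,
the edges of the cover inside $B_v$ form a path from $v^-$ to $v^+$ together
with a perfect matching of the other nodes. Call such an edge set a
\emph{crossing}. A crossing with $j$ matching edges is specified by listing
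$k-j$ inner nodes of the path on each side and matching the rest, so the number
of crossings of a block is
\[
q=\sum_{j=0}^k\Bigl(\frac{k!}{j!}\Bigr)^2 j!\;\ge\;(k!)^2 .
\]
If $B_v$ is not crossed, the edges of the cover inside $B_v$ form a perfect
matching of those nodes of $B_v$ that meet no link of the cover. Once the links
are known, this leaves at most $(k+1)!\le2^{-k}q$ possibilities, where we used
$k!\ge2^k(k+1)$ for $k\ge6$.

Exactly $hq^n$ covers cross every block. Indeed, in such a cover every port
meets exactly one link, and all the links lie on the cycle. Shrinking the
blocks turns this cycle into a spanning cycle of $D$ with one arc entering and
one arc leaving each $v\neq r$, which is thus a directed Hamiltonian cycle.
Conversely, the links of a directed Hamiltonian cycle, with any crossing in
each block, form a spanning subgraph consisting of one cycle and some single
edges. The cycle is odd because $G$ has an odd number of nodes.

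To specify any other cover, choose its links (at most $2^m$ ways), the nonempty
set of blocks it does not cross (at most $2^n$ ways), and its edges inside the
blocks (at most $2^{-k}q^n$ ways). By Proposition~\ref{prop:covers},
\begin{equation}\label{eq:sandwich}
h\;\le\;\frac{\Zptm(G)}{q^n}\;\le\;h+2^{m+n-k}.
\end{equation}

We may assume that $\rho$ is an integer. Take $k=m+n+c$, where $c\ge6$ is a
constant with $2^c>\rho^2$. Both $G$ and $q^n$ can be computed in polynomial
time. By \eqref{eq:sandwich}, an estimate of $\Zptm(G)$ within a factor $\rho$
is at least $q^n/\rho$ if $h>0$, and is less than $q^n/\rho$ if $h=0$. This
proves \NP-hardness and the claim about an FPTAS. An FPRAS would give
$\NP\subseteq\BPP$, which is known to imply $\RP=\NP$~\cite{Ko}.
\end{proof}

Weighting cycles so that the longest ones dominate is an idea of Jerrum,
Valiant and Vazirani~\cite{JVV}, and it also underlies the proof in~\cite{GJ}.
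From~\cite{GJ} we take, too, the device of forcing a single cycle by making the
graph bipartite apart from one node. Splitting a node into an entrance and an
exit is standard in reductions from directed Hamiltonian cycle~\cite{Karp}.
The saving comes from the complete bipartite blocks, which split the nodes,
keep $G-r$ bipartite and supply the weights all at once.

\section{Transposes of network matrices}\label{sec:network}

Let $(V,T)$ be an arbitrarily oriented tree and $(V,E)$ a directed multigraph.
Define an $E\times T$ matrix $A$ by following, for each $e=uv\in E$, the tree
path from $u$ to $v$. The entry $A_{et}$ is $+1$ if the path uses $t$ forwards,
$-1$ if it uses $t$ backwards, and $0$ otherwise. The matrices arising in this
way are the \emph{transposes of network matrices}. If only such a matrix is
given, a suitable triple $(V,T,E)$ can be recovered in polynomial
time~\cite{BC}, \cite[\S20.1]{Schrijver}.

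\begin{example}[as in~\cite{GJ}]\label{ex:bis}
For a bipartite graph with parts $U$ and $W$, consider the inequalities
$0\le x_v\le1$ for nodes $v$, and $x_u+x_w\le1$ for edges $uw$. Their matrix is
the transpose of a network matrix. The tree is a star with a new centre $r$ and
arcs $ur$ $(u\in U)$ and $rw$ $(w\in W)$, and $E$ consists of the tree arcs,
their reversals, and the edges directed from $U$ to $W$.

If a feasible $x$ has fractional coordinates, let $d$ be $+1$ on those in $U$,
$-1$ on those in $W$, and $0$ elsewhere. A tight edge inequality involves two
fractional coordinates or none, so $x\pm\delta d$ is feasible for small
$\delta>0$, and $x$ is not a vertex. Hence the vertices are the feasible 0/1
points, that is, the independent sets.
\end{example}

\begin{theorem}[Guo and Jerrum~\cite{GJ}]\label{thm:bis}
\nBIS{} and the restriction of \nVert{} to transposes of network matrices are
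AP-reducible to each other.
\end{theorem}

\begin{proof}
Example~\ref{ex:bis} gives one direction. For the other, let
$P=\{x:Ax\le b\}$ be a 0/1 polytope with $N$ vertices, where $A$ comes from
$(V,T,E)$. The vertices of $P$ are precisely its integer points. Fix $r\in V$.
The substitution $x_t=z_v-z_u$, for $t=uv\in T$, is a bijection between
$\Zset^T$ and the vectors $z\in\Zset^V$ with $z_r=0$. Under it, the row of $Ax$
indexed by $e=uv$ telescopes to $z_v-z_u$. So $N$ is the number of integer
solutions of
\begin{equation}\label{eq:diff}
z_r=0,\qquad z_v-z_u\le b_e\quad(e=uv\in E).
\end{equation}
As $P$ lies in the unit cube, every solution has $z_v\in R_v$, where
$R_r=\{0\}$ and $R_v=\{-|T|,\dots,|T|\}$ for $v\ne r$. Add to $E$ a loop $e$
with $b_e=0$ at every node; this does not affect \eqref{eq:diff}.

Define a bipartite graph $B$ whose nodes are formal statements: $[v\ge i]$ on
the left and $[v\le i]$ on the right, for $v\in V$ and $i\in R_v$. Join
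$[v\ge i]$ to $[u\le j]$ if $i-j>b_e$ for some $e=uv\in E$. For
$z\in\prod_vR_v$, the statements true at $z$ form the set
\[
I_z=\{[v\ge i]:i\le z_v\}\cup\{[v\le j]:j\ge z_v\},
\]
of size $\alpha=\sum_v(|R_v|+1)$. Among its pairs $[v\ge i]$, $[u\le j]$, the
largest value of $i-j$ is $z_v-z_u$. Thus $I_z$ is independent if and only if
$z$ solves \eqref{eq:diff}.

Every other independent set is smaller. To see this, take an independent set
$I$ and $v\in V$, and put $X=\{i:[v\ge i]\in I\}$ and $Y=\{j:[v\le j]\in I\}$.
The loop at $v$ forces $i\le j$ for all $i\in X$ and $j\in Y$, so
\[
|X|+|Y|=|X\cup Y|+|X\cap Y|\le|R_v|+1 .
\]
Equality requires $X\cup Y=R_v$ and $X\cap Y=\{z_v\}$ for some $z_v$, and then
$X=\{i\in R_v:i\le z_v\}$ and $Y=\{j\in R_v:j\ge z_v\}$. Summing over $v$, we
get $|I|\le\alpha$, with equality only for sets of the form $I_z$. Hence $B$
has exactly $N$ independent sets of size $\alpha$, and none larger.

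Now replace each node of $B$ by $k$ copies, and each edge by a $K_{k,k}$ on the
copies of its ends. With $\lambda=2^k-1$, the resulting bipartite graph has
$Z=\sum_I\lambda^{|I|}$ independent sets, the sum being over the independent
sets $I$ of $B$. Given a tolerance $0<\varepsilon<1$, take
$k=|V(B)|+\lceil\log_2(1/\varepsilon)\rceil+3$, so that
\[
N\le Z/\lambda^\alpha\le N+2^{|V(B)|}/\lambda\le N+\varepsilon/4 .
\]
Ask the \nBIS{} oracle for $Z$ with tolerance $\varepsilon/4$, and divide the
answer by $\lambda^\alpha$. The result is below $\frac12$ if $N=0$. Otherwise
it is above $\frac12$ and within a factor $1\pm\varepsilon$ of $N$. Return $0$
in the first case and the result in the second.
\end{proof}

The variables $z_v$ and their encoding by thresholds come from~\cite{GJ}, where
the construction is attributed to Chen et al.~\cite{ChenEtAl}. Copying nodes to
single out the largest independent sets is a technique from~\cite{DGGJ}, where
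a similar bipartite graph is used to reduce counting downsets to \nBIS. The
proof above merges these steps into one construction.

\end{document}
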